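# Optimal limits on coherence and population lifetimes in molecular vibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Wang found that the coherence between two damped molecular vibrations can decay two to four times more slowly than their population imbalance. We determine how far coherence can outlive *every* population observable, for arbitrary anharmonicity and arbitrary baths. If an evolution preserves a reference population distribution, its coherence signal $c$ and population signal $\eta$ obey $c^2\le\eta+(1-\eta)Bc$, where $B$ is the overlap of that distribution with its shift. No secular, Markov or equilibrium assumption is needed, and equality occurs for every $\eta$ and $B$. For secular master equations this gives the optimal law $t_2\le 2t_1/(1-B)$. For two modes sharing $N$ quanta, the largest $t_2/t_1$ is $N+1$ in equilibrium and of order $N^2$ out of equilibrium. Non-secular terms can make $t_2$ infinite at fixed $t_1$, with a coherence plateau that saturates our bounds.

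## 1 Introduction

An excited molecular vibration loses its energy over a time $t_1$ and its phase over a time $t_2$ [1]. The ratio of these times indicates whether energy moves coherently. For a two-level system with secular Markovian relaxation, complete positivity forces $t_2\le2t_1$ [2], although this can fail at higher order in the bath coupling [3]. Vibrations have many equally spaced levels, so a bath can pass coherence from one transition to another instead of destroying it.

Zhang and Wang [4] solved a model of two oscillators coupled linearly to two baths. They reported ratios $t_2/t_1$ between 1.97 and 3.96 and traced the long coherence time to non-secular terms. General limits have since been studied in two settings. Lostaglio, Korzekwa and Milne [5] bounded secular coherence dynamics in terms of the full matrix of population rates, building on Ref. [6]. They also related the harmonic means of the two sets of lifetimes when all transition frequencies are distinct. For thermal (Davies) generators, Temme [7] showed that $t_2/t_1$ can grow linearly with the number of levels. The closest result to ours is that of Basso *et al.* [8]. For a Davies generator at inverse temperature $\beta$, they proved that coherence at frequency $\omega$ satisfies

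$$t_2/t_1\le 2\min\{D,\,(1-e^{-\beta|\omega|})^{-1}\},$$

where $D$ is the length of the longest progression of levels with spacing $\omega$. That theorem assumes a single temperature, detailed balance, and the secular and Markov approximations. The regime of Ref. [4] lies outside it.

Here we prove a bound that needs none of these assumptions, and we construct dynamics attaining it throughout its range. It yields an optimal limit on $t_2/t_1$ in nonequilibrium steady states. It also lowers the factor $2D$ of Ref. [8] to the optimal value $D$, and shows that the linear law fails out of equilibrium. From Ref. [8] we borrow the idea of comparing a coherence $\xi$ with the populations $|\xi|$ and $|\xi^\dagger|$. Our Cauchy–Schwarz step is an operator form of the bounds in Ref. [6]. The new ingredients are a level-dependent weighting of the two populations and the extremal dynamics.

## 2 Vibrational model

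### 2.1 Hamiltonian and charges

We allow any Hamiltonian $H_S+H_B+H_{int}$, with the molecule initially uncorrelated with the baths, and set $\hbar=1$. The reduced evolution up to a given time is then a channel $\Phi(\rho)=\sum_jK_j\rho K_j^\dagger$.

Split the molecular Hilbert space into blocks $\mathcal H_n$ of finite dimension $d_n$, with labels $n$ in a countable set $\Lambda$ of real numbers or vectors. An operator has *charge* $k$ if it maps each $\mathcal H_n$ into $\mathcal H_{n+k}$. Operators of charge zero are called neutral, and they represent the populations. We use three labellings:

- the energy, so that $k$ is a transition frequency;
- the occupations $(n_1,n_2)$ of two modes, so that the coherence $a_1^\dagger a_2$ of Ref. [4] has charge $(1,-1)$;
- the index $n$ of the ladder $|n,N-n\rangle$ of two modes sharing $N$ quanta. This ladder has $D=N+1$ levels, and $a_1^\dagger a_2$ has charge 1.

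The dynamics is *secular* if it preserves charge.

### 2.2 Population and coherence signals

Take a neutral reference state $\sigma$, and let $\sigma'$ be the neutral part of $\Phi(\sigma)$. We assume both are strictly positive; otherwise we restrict to their supports. A pump adds $\sigma^{1/4}\xi\sigma^{1/4}$ to the state, and a probe reads the signal

$$G(\zeta,\xi)=\mathrm{Tr}\big[\sigma'^{-1/4}\zeta^\dagger\sigma'^{-1/4}\,\Phi(\sigma^{1/4}\xi\sigma^{1/4})\big].\tag{1}$$

Operator norms and inner products of $\xi$ and $\zeta$ are Hilbert–Schmidt. Let $c_{lk}$ be the supremum of $|G|$ over unit operators $\xi$ of charge $k$ and $\zeta$ of charge $l$, each with finitely many nonzero blocks. The *coherence signal* is $c=c_{kk}$, the strongest response in the pathway $k\to k$ that phase cycling would select.

On neutral operators, write $G(\zeta,\xi)=\langle\zeta,T\xi\rangle$. The map $T$ is a contraction, by the monotonicity of the metric $\mathrm{Tr}\,X^\dagger\sigma^{-1/2}X\sigma^{-1/2}$ under channels [9]. It satisfies $T\sigma^{1/2}=\sigma'^{1/2}$ and $T^\dagger\sigma'^{1/2}=\sigma^{1/2}$. The *population signal* $\eta\in[0,1]$ is the norm of $T$ on the orthogonal complement of $\sigma^{1/2}$. It is the maximal correlation [10] between initial and final populations.

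Let $p_n$ be the probability of block $n$ in $\sigma$, and define

$$B=\sum_n\sqrt{p_np_{n+k}}.\tag{2}$$

Such sums run over the $n$ for which both $n$ and $n+k$ lie in $\Lambda$. Let $u_n^2$ and $v_n^2$ be the sums of the $\min(d_n,d_{n+k})$ largest eigenvalues of $\sigma$ on $\mathcal H_n$ and on $\mathcal H_{n+k}$, respectively. Put $P_-=\sum u_n^2$ and $P_+=\sum v_n^2$. Then $P_\pm\le1$ and $\sum u_nv_n\le B$. For nondegenerate blocks, $u_n^2=p_n$ and $v_n^2=p_{n+k}$.

### 2.3 The linear two-oscillator model

The model of Ref. [4] serves as a benchmark. Its drift matrix $\Gamma$ has Hermitian part $\gamma\left(\begin{smallmatrix}1&\epsilon\\ \epsilon&2\end{smallmatrix}\right)$, where $\epsilon\in[0,1]$ scales the non-secular terms. Starting from the vacuum, the matrix $\mathsf N_{ij}=\langle a_j^\dagger a_i\rangle$ obeys

$$\mathsf N(\infty)-\mathsf N(t)=e^{-\Gamma t}\,\mathsf N(\infty)\,e^{-\Gamma^\dagger t}\ge0.\tag{3}$$

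The deviations from the steady state therefore satisfy $|\delta\langle a_1^\dagger a_2\rangle|^2\le\delta n_1\,\delta n_2$. In that model the coherence can outlive the imbalance, but it cannot outlive both occupations.

The real parts of the two eigenvalues of $\Gamma$ sum to $3\gamma$, and each is at least $(3-\sqrt5)\gamma/2$. The non-secular terms thus lengthen the slowest decay by at most a factor $3/(3-\sqrt5)\approx3.93$. The models below exceed both of these limits.

## 3 Coherence and population dynamics

### 3.1 A bound at finite time

**Theorem 1.** *For every channel,*

$$c_{lk}\le\sqrt{ff'},\tag{4}$$

*where $f$ is computed from $(\sigma,k)$ and $f'$ from $(\sigma',l)$. Each may be chosen as any of*

$$\begin{aligned}
&f_B,\ \text{the positive root of } f^2=\eta+(1-\eta)Bf,\\
&f_P=\sqrt{[\eta+(1-\eta)P_-][\eta+(1-\eta)P_+]},\\
&f_D=\eta+(1-\eta)\cos^2(\pi/2D).
\end{aligned}\tag{5}$$

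*The last choice requires that the charge be nonzero and that $\Lambda$ contain no progression with that step and more than $D$ terms. The bounds remain valid if $\eta$ is replaced by any larger number up to 1. In particular, if $\sigma'=\sigma$, then*

$$\boxed{\,c^2\le\eta+(1-\eta)Bc\,.}\tag{6}$$

*Proof.* We first treat neutral operators. Define

$$E(\alpha)=\eta\|\alpha\|^2+(1-\eta)|\langle\sigma^{1/2},\alpha\rangle|^2,$$

and define $E'$ in the same way from $\sigma'$. For neutral $\alpha,\mu$, put $a=|\langle\sigma^{1/2},\alpha\rangle|$ and $b=|\langle\sigma'^{1/2},\mu\rangle|$. Separating the components along $\sigma^{1/2}$ and $\sigma'^{1/2}$ gives

$$|G(\mu,\alpha)|\le ab+\eta\sqrt{\|\alpha\|^2-a^2}\sqrt{\|\mu\|^2-b^2}\le\sqrt{E(\alpha)E'(\mu)}.\tag{7}$$

This is the only place where the meaning of $\eta$ is used, and an upper bound suffices.

Next let $\xi$ have charge $k$ and unit norm. Write its blocks in polar form, $\xi_n=U_n|\xi_n|:\mathcal H_n\to\mathcal H_{n+k}$. For any weights $w_n>0$ we have $\xi=A_+A_-^\dagger$, where

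$$A_-=\sum_n(w_n|\xi_n|)^{1/2},\qquad A_+=\sum_nU_n(|\xi_n|/w_n)^{1/2}.$$

The operators $\alpha_\pm=A_\pm A_\pm^\dagger$ are neutral. Explicitly, $\alpha_-=\sum w_n|\xi_n|$ and $\alpha_+=\sum|\xi_n^\dagger|/w_n$. Factor $\zeta=C_+C_-^\dagger$ in the same way, with its own weights, and put $\mu_\pm=C_\pm C_\pm^\dagger$. With $\tilde K_j=\sigma'^{-1/4}K_j\sigma^{1/4}$,

$$G(\zeta,\xi)=\sum_j\mathrm{Tr}\big[(C_+^\dagger\tilde K_jA_+)(C_-^\dagger\tilde K_jA_-)^\dagger\big].$$

The Cauchy–Schwarz inequality and Eq. (7) give

$$|G(\zeta,\xi)|^2\le G(\mu_+,\alpha_+)\,G(\mu_-,\alpha_-)\le\sqrt{E(\alpha_-)E(\alpha_+)}\sqrt{E'(\mu_-)E'(\mu_+)}.\tag{8}$$

It remains to find weights for which $E(\alpha_-)E(\alpha_+)\le f^2$. The same argument then applies to $\zeta$.

Put $z_n=\|\xi_n\|$, so that $\sum z_n^2=1$. The support projector $\Pi_n$ of $|\xi_n|$ has rank at most $\min(d_n,d_{n+k})$. Hence $\mathrm{Tr}\,\sigma^{1/2}|\xi_n|\le z_n(\mathrm{Tr}\,\Pi_n\sigma)^{1/2}\le z_nu_n$. Likewise $\mathrm{Tr}\,\sigma^{1/2}|\xi_n^\dagger|\le z_nv_n$. Thus

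$$\begin{aligned}
E(\alpha_-)&\le\eta\sum w_n^2z_n^2+(1-\eta)\Big(\sum w_nz_nu_n\Big)^2,\\
E(\alpha_+)&\le\eta\sum w_n^{-2}z_n^2+(1-\eta)\Big(\sum w_n^{-1}z_nv_n\Big)^2.
\end{aligned}\tag{9}$$

For $f=f_B$, choose

$$x_n=\eta u_n+fv_n,\qquad y_n=fu_n+\eta v_n,\qquad w_n^2=x_n/y_n.$$

The equation for $f_B$ says that $(1-\eta)(\eta+fB)=f^2-\eta^2$. Therefore

$$\eta x_n+(1-\eta)(\eta+fB)u_n=fy_n.\tag{10}$$

Since $\sum x_nu_n\le\eta+fB$, the Cauchy–Schwarz inequality gives

$$\Big(\sum w_nz_nu_n\Big)^2\le(\eta+fB)\sum z_n^2u_n/y_n.$$

Inserting this in Eq. (9) and using Eq. (10) yields $E(\alpha_-)\le f$. Exchanging $u$ with $v$, and $x$ with $y$, yields $E(\alpha_+)\le f$.

For $f_P$, take $w_n=1$. Equation (9) then gives $E(\alpha_\pm)\le\eta+(1-\eta)P_\pm$.

For $f_D$, again take $w_n=1$. Define unit vectors $e,e'\in\ell^2(\Lambda)$ by $e_n=e'_{n+k}=z_n$, with all other entries zero. Their Gram matrix has largest eigenvalue $1+\langle e,e'\rangle$, so

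$$\Big(\sum z_nu_n\Big)^2+\Big(\sum z_nv_n\Big)^2\le\langle e,\sqrt p\rangle^2+\langle e',\sqrt p\rangle^2\le1+\sum z_nz_{n+k}.$$

The indices of $z$ form paths with at most $D-1$ vertices. The adjacency matrix of such a path has norm at most $2\cos(\pi/D)$, so the last sum is at most $\cos(\pi/D)$. Hence $E(\alpha_-)+E(\alpha_+)\le2f_D$, which bounds the product by $f_D^2$. ∎

The cases $k=0$ and $l=0$ cover conversion between populations and coherences. Equation (6) interpolates between two simple statements. At $B=0$ it reads $c^2\le\eta$, the finite-time form of $t_2\le2t_1$. At $\eta=0$ it reads $c\le B$: *once the populations have lost all memory, at most a fraction $B$ of the coherence signal can remain.*

### 3.2 Attaining the bound

**Theorem 2.** *For every $\eta\in[0,1)$ and $B\in(0,1)$, there is a secular channel with a stationary state $\sigma$ for which Eq. (6) is an equality.*

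*Proof.* We use a nondegenerate ladder with $k=1$ and $\psi_n=\sqrt{p_n}$. Any symmetric matrix $T$ with nonnegative entries and $T\psi=\psi$ defines a secular channel through

$$K_j=\sum_n\sqrt{T_{n+j,n}\,\psi_{n+j}/\psi_n}\;|n+j\rangle\langle n|.\tag{11}$$

In the variables of Eq. (1), this channel acts on populations by $T$. It acts on charge 1 by the matrix $T^{(1)}_{mn}=\sqrt{T_{mn}T_{m+1,n+1}}$.

Take $\Lambda=\mathbb Z$ and $\psi_n=\sqrt{p_0}\,\tau^{|n|}$, with $0<\tau<1$. Then

$$p_0=\frac{1-\tau^2}{1+\tau^2},\qquad B=\frac{2\tau}{1+\tau^2},$$

so every $B\in(0,1)$ occurs. For $s\in[\tau,1)$, put

$$f=\frac{s+\tau}{1+s\tau},\qquad h=\frac{s-\tau}{1-s\tau},\qquad\eta=fh=\frac{s^2-\tau^2}{1-s^2\tau^2}.\tag{12}$$

As $s$ varies, $\eta$ covers $[0,1)$. Direct substitution gives $f-h=(1-\eta)B$, so $f=f_B$. Define

$$T_{mn}=\big[\eta\delta_{mn}+(1-\eta)p_0(\tau/s)^{|m-n|}\big]s^{|m|+|n|}.\tag{13}$$

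Let $\ell=\min(|m|,|n|)$ if $mn>0$, and $\ell=0$ otherwise. Then $T=(1-\eta)\psi\psi^{\mathsf T}+M$, where

$$M_{mn}=\eta s^{2|n|}\delta_{mn}+(1-\eta)p_0\,\tau^{|m-n|}(s^{2\ell}-\tau^{2\ell})\ge0.$$

The matrix $M$ is block diagonal on $n<0$, $n=0$ and $n>0$. For $n\ge0$, summing the geometric series gives

$$\frac{(M\psi)_n}{\psi_n}=\eta s^{2n}+(1-\eta)p_0(1-s^{2n})\Big[\frac1{1-s^2}-\frac1{1-\tau^2}\Big]=\eta.$$

The last step uses $(1-\eta)p_0=(1-s^2)(1-\tau^2)/(1-s^2\tau^2)$. The case $n<0$ follows by reflection.

Thus $T\psi=\psi$, and Schur's test gives $\|M\|\le\eta$. Moreover, any vector proportional to $\psi$ on each of the three blocks is an eigenvector of $M$ with eigenvalue $\eta$. One such vector is $\mathrm{sgn}(n)\psi_n$, which is orthogonal to $\psi$. The population signal is therefore exactly $\eta$.

Now put $x_n=\eta\psi_n+f\psi_{n+1}$, $y_n=f\psi_n+\eta\psi_{n+1}$ and $w_n^2=x_n/y_n$. Because $(h+\tau)/(1+h\tau)=s$, we have $w_n^2=s$ for $n\ge0$ and $w_n^2=1/s$ for $n<0$. Equation (13) then shows that $T^{(1)}_{mn}=w_mT_{mn}w_n$.

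The vector $x$ is proportional to $\psi$ on each block, so $Mx=\eta x$. Equation (10) gives $Tx=fy$. Hence $z_n=x_n/w_n$ satisfies $T^{(1)}z=fz$. This proves $c\ge f_B$, and Theorem 1 gives equality. ∎

### 3.3 The time scales $t_1$ and $t_2$

Consider a secular Markovian evolution with stationary state $\sigma$, which need not be thermal. Define $t_1$ and $t_2$ as the smallest constants such that

$$\eta(t)\le e^{-t/t_1},\qquad c(t)\le e^{-t/t_2}\qquad\text{for all }t\ge0.$$

No normalizable decay mode of charge $k$ lives longer than $t_2$. If the population kinetics is reversible with respect to $\sigma$, then $t_1$ is its slowest relaxation time. This holds for every ladder with single-step transitions, whether in equilibrium or not, and for all our examples. Otherwise $t_1$ is the relaxation time of the symmetrized kinetics. For Davies generators these are the time scales of Ref. [8].

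**Theorem 3.** *With $D$ as in Theorem 1,*

$$\frac{t_2}{t_1}\le\min\left\{\frac2{1-B},\ \frac2{2-P_--P_+},\ \frac1{\sin^2(\pi/2D)}\right\}.\tag{14}$$

*The value $2/(1-B)$ is attained for every $B\in(0,1)$.*

*Proof of the bound.* The evolution is a semigroup in each charge sector. Therefore

$$c(t)\le c(t/m)^m\le f(e^{-t/(mt_1)})^m,$$

where $f$ is viewed as a function of $\eta$. Each function in Eq. (5) equals 1 at $\eta=1$. Their derivatives there are $(1-B)/2$, $(2-P_--P_+)/2$ and $\sin^2(\pi/2D)$. Letting $m\to\infty$ gives Eq. (14).

*Proof of attainment.* On a ladder with stationary amplitudes $\psi_n$, choose summable rates $W(j)=W(-j)\ge0$ and Lindblad operators

$$L_j=\sum_n\sqrt{W(j)\,\psi_{n+j}/\psi_n}\;|n+j\rangle\langle n|.\tag{15}$$

Write $\rho_{n+k,n}=\sqrt{\psi_n\psi_{n+k}}\,z_n$. In the rotating frame, the master equation becomes $\dot z=-\mathcal A_kz$, with

$$(\mathcal A_kz)_n=\frac{r_n+r_{n+k}}2z_n-\sum_mW(n-m)z_m,\qquad r_n=\sum_mW(m-n)\frac{\psi_m}{\psi_n}.\tag{16}$$

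Each $\mathcal A_k$ is a real diagonal operator plus a bounded symmetric one, so it is self-adjoint. Its exponential is given by the convergent expansion in the number of jumps. The identity $\mathcal A_0\psi=0$ ensures stationarity and conservation of probability.

Suppose that each rate $n\to m$ is at least $gp_m$. For any function $\phi$ of the level,

$$\langle\psi\phi,\mathcal A_0\psi\phi\rangle\ge\frac g2\sum_{m,n}p_np_m|\phi_m-\phi_n|^2=g\,\mathrm{Var}(\phi).$$

Hence $1/t_1\ge g$.

Take the two-sided ladder of Theorem 2 with $W(j)=\kappa\tau^{|j|}$. The rate $n\to m$ is $\kappa\tau^{|m-n|+|m|-|n|}\ge\kappa\tau^{2|m|}$. Thus $1/t_1\ge\kappa/p_0$.

Summing the rates gives $r_n=\kappa(|n|+1/p_0)$. For $z_n=\psi_n+\psi_{n+1}$,

$$(\mathcal A_1z)_n=\tfrac12(r_{n+1}-r_n)(\psi_n-\psi_{n+1})=\frac\kappa2\,\frac{1-\tau}{1+\tau}\,z_n.$$

It follows that

$$\frac{t_2}{t_1}\ge\frac{2(1+\tau^2)}{(1-\tau)^2}=\frac2{1-B}.\qquad∎$$

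Two oscillators sharing $N$ quanta approach this optimum as $N\to\infty$. To see this, restrict the construction to $|n|\le N/2$, for even $N$, and identify it with their ladder. The lower bound on $1/t_1$ converges to $\kappa/p_0$. Truncation only lowers $r_n$, so the truncated $z$ gives the same limiting upper bound on $1/t_2$.

The bound can also be expressed through number fluctuations. For $\Lambda\subset\mathbb Z$ and $k=1$, the number–phase uncertainty relation [11], applied to the vector $\sqrt p$, reads $4\,\mathrm{Var}(n)(1-B^2)\ge B^2$. Therefore

$$t_2\le[\,4+16\,\mathrm{Var}(n)\,]\,t_1.\tag{17}$$

The example above has $\mathrm{Var}(n)=2\tau^2/(1-\tau^2)^2$ and $t_2>8\,\mathrm{Var}(n)\,t_1$, so the order is optimal. *Under secular Markovian dynamics, coherence can greatly outlive the populations only if the stationary number fluctuations are large.*

## 4 Quantification of the non-secular effect

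Theorem 3 needs the secular approximation, whereas Theorem 1 does not. We now show how large the difference can be. Following Ref. [4], we turn on the non-secular terms with a parameter $\epsilon$. In our example these terms couple different coherences.

Take two degenerate modes sharing $N=D-1$ quanta, with $\sigma=I/D$. Let $U=S+R$ be the cyclic shift, where

$$S=\sum_{n=0}^{D-2}|n+1\rangle\langle n|,\qquad R=|0\rangle\langle D-1|.$$

The channel $\Psi(\rho)=D^{-1}\sum_{j=0}^{D-1}U^j\rho U^{-j}$ projects onto the span of the powers of $U$. Its secular part $\bar\Psi$ is its average over the rotations $e^{i\theta n}$, and is also a channel. For $0\le\epsilon\le1$, consider the Lindblad equation

$$t_1\dot\rho=\epsilon\Psi(\rho)+(1-\epsilon)\bar\Psi(\rho)-\rho.\tag{18}$$

For $N=1$ and $\epsilon=1$, this describes white noise in the coupling between the two modes.

Among the powers of $U$, only the identity has a neutral part. Hence $\eta(t)=e^{-t/t_1}$ for every $\epsilon$. Put $P=1-1/D$. On the normalized operators $S$ and $R$, the channel $\epsilon\Psi+(1-\epsilon)\bar\Psi$ acts as

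$$\begin{pmatrix}P&\epsilon\sqrt{P(1-P)}\\ \epsilon\sqrt{P(1-P)}&1-P\end{pmatrix}.$$

It annihilates the operators of charge 1 that are orthogonal to $S$. The larger eigenvalue of this matrix gives the asymptotic decay time of $c(t)$:

$$\frac{t_2}{t_1}=\frac2{1-\sqrt{1-4(1-\epsilon^2)(D-1)/D^2}}.\tag{19}$$

This ratio equals $D$ at $\epsilon=0$, in line with the scaling found by Temme [7]. It diverges as $\epsilon\to1$. At $\epsilon=1$,

$$c(t)=e^{-t/t_1}+(1-1/D)(1-e^{-t/t_1}).\tag{20}$$

Since $P_\pm=P$, this equals the bound $f_P$ at every time. Thus no channel that preserves the uniform populations and has the same $\eta$ retains more coherence, whether or not it is Markovian. *The non-secular enhancement of $t_2$, at most 3.93 in the linear model, is unbounded in general, but the height of the surviving signal has a sharp limit.*

## 5 Thermal and nonequilibrium steady states

We return to secular Markovian dynamics and ask how the steady state limits $t_2/t_1$.

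**Gibbs states.** Let $\sigma\propto e^{-\beta H_S}$, and label the blocks by energy. For a frequency $\omega>0$, put $q=e^{-\beta\omega}$ and $Z_L=1+q+\dots+q^{L-1}$. Then

$$\frac{t_2}{t_1}\le\frac{2Z_D}{1+q^{D-1}}\le D.\tag{21}$$

To prove this, number the basis states in each level. Join the $i$th state at energy $E$ to the $i$th state at $E+\omega$ whenever both exist. The states then form chains of lengths $L\le D$.

The quantity $P_-$ is the total weight of the states that have a successor. Within a chain they carry the fraction $Z_{L-1}/Z_L$, which increases with $L$. Thus $P_-\le Z_{D-1}/Z_D$, and also $P_+=qP_-$. These give $2-P_--P_+\ge(1+q^{D-1})/Z_D$, and Eq. (14) yields the first inequality. The second follows by summing $q^j+q^{D-1-j}\le1+q^{D-1}$ over $j$.

Equation (21) is strictly stronger than the bound of Ref. [8] for every finite $D$, and it does not require detailed balance. It reduces to $t_2\le2t_1$ at $D=2$. The value $D$ is attained by Eq. (18) at $\epsilon=0$, which is an infinite-temperature Davies generator for the equally spaced ladder.

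For an infinite ladder, Eq. (21) becomes the bound $2/(1-q)$ of Ref. [8]. This is attained at every temperature. Use Eq. (15) on $n\ge0$, with $\psi_n\propto q^{n/2}$ and $W(j)=\kappa q^{|j|/2}$. The result is a Davies generator with Metropolis rates. Each rate $n\to m$ is at least $\kappa q^m$, so $1/t_1\ge\kappa/(1-q)$. Also $r_{n+1}=r_n+\kappa$, so $\mathcal A_1\psi=(\kappa/2)\psi$. Hence $t_2/t_1=2/(1-q)$.

**Two modes at different temperatures.** Let $\sigma$ be a product of thermal states with Boltzmann factors $q_i$ and mean occupations $\bar n_i$. For the charge of $a_1^\dagger a_2$, we have $P_-=q_2$ and $P_+=q_1$. Therefore

$$\frac{t_2}{t_1}\le\frac2{2-q_1-q_2}=\frac{2(\bar n_1+1)(\bar n_2+1)}{\bar n_1+\bar n_2+2}.\tag{22}$$

Equality holds when each mode has its own Metropolis bath with $\kappa_i=(1-q_i)/t_1$, because the two coherence rates $\kappa_i/2$ add.

As an illustration, the OH-stretching frequencies used in Ref. [4] have $q_i<2\times10^{-7}$ at 300 K. In any secular Markovian model with that thermal state, the intermode coherence time exceeds $t_1$ by less than one part in a million.

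**Pumped steady states.** On any ladder, take $T_{mn}=\psi_m\psi_n$ in Eq. (11), and call the resulting channel $\Phi_\psi$. It resets the populations, while $T^{(1)}$ has rank one and eigenvalue $B$. Under $t_1\dot\rho=\Phi_\psi(\rho)-\rho$, every population deviation decays as $e^{-t/t_1}$, and

$$t_2=\frac{t_1}{1-B}.\tag{23}$$

The first bound in Eq. (14) is thus attained within a factor of two for *every* distribution on a ladder.

For two modes sharing $N=D-1$ quanta, choose $\psi_n\propto\sin[\pi(n+1)/(D+1)]$. This is the optimal phase state of Ref. [12], and related profiles underlie Heisenberg-limited lasers [13]. It has $B=\cos[\pi/(D+1)]$. The largest possible ratio therefore satisfies

$$\frac1{2\sin^2[\pi/(2D+2)]}\le\sup\frac{t_2}{t_1}\le\frac1{\sin^2(\pi/2D)}.\tag{24}$$

The two sides differ by less than a factor of two. The slow mode has positive entries, so it appears directly in $\langle a_1^\dagger a_2\rangle$.

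At $D=3$ the upper bound is attained using only single-quantum exchange. Take $\psi\propto(1,2,1)$ and $W(\pm1)=\kappa$, with all other $W(j)$ zero. Then $\mathcal A_0$ has eigenvalues $0,2\kappa,3\kappa$, and $\mathcal A_1$ has lowest eigenvalue $\kappa/2$. Hence $t_2=4t_1$.

**Table 1.** The ratio $t_2/t_1$ for two modes sharing $N$ quanta.

| $N$ | Maximum over Gibbs states | Attained with pumping allowed | Upper bound |
|---|---|---|---|
| 1 | 2 | 2 | 2 |
| 2 | 3 | 4 | 4 |
| 3 | 4 | 5.24 | 6.83 |
| 9 | 10 | 24.7 | 40.9 |
| large | $N+1$ | $\sim2N^2/\pi^2$ | $\sim4N^2/\pi^2$ |

The quadratic growth requires population inversion. On a ladder, the second bound in Eq. (14) reads $t_2/t_1\le2/(p_0+p_{D-1})$. For monotone populations this is at most $2(D-1)$. Faster growth is possible only if pumping depletes both ends of the ladder.

## 6 Conclusion and remarks

We have found the optimal relation between coherence and population signals in terms of the single overlap $B$. It holds for anharmonic modes, several baths, and non-secular or non-Markovian evolution. For secular master equations it becomes $t_2\le2t_1/(1-B)$, with equality for every $B$. The separation of time scales reported in Ref. [4] can be made arbitrarily large, and it can hold against all populations at once. Its maximum is linear in the number of quanta at equilibrium, quadratic under pumping, and infinite with non-secular terms.

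Two constants remain undetermined. Equation (24) fixes the maximum only within a factor of two for $D\ge4$. We also have not shown that the first inequality in Eq. (21) is attained when $2<D<\infty$ and $0<q<1$. Most of the extremal baths involve engineered multi-quantum transitions, and we do not claim that they occur in water.
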